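\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\idx}{\mathrm{idx}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Visit}{\textsc{Visit}}
\newcommand{\Search}{\textsc{Search}}

\title{Ordered Graph Search in Nearly Linear Work and Square Root Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a parallel algorithm that computes the ordered (lexicographically first) depth-first search tree of an $n$-vertex $m$-edge directed acyclic graph with $\Ot(m)$ work and $n^{1/2+o(1)}$ depth with high probability. The same bounds hold for ordered depth-first search of reducible flow graphs, ordered breadth-first search of arbitrary digraphs, and the queue-based and lexicographically smallest topological orders. To our knowledge, none of these problems was known to admit nearly linear work with sublinear depth. The best polylogarithmic-depth algorithms for ordered search, due to de la Torre and Kruskal (2001), need the work of matrix multiplication.

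Our main tool is a reduction from ordered depth-first search in an acyclic graph to $O(\log n)$ single-source reachability computations. The reduction also applies in other models. It gives a semi-streaming algorithm with $n^{1/3+o(1)}$ passes, improving the $\Ot(\sqrt n)$ passes available from Ghosh and Janfaza (2026), and a distributed algorithm that matches the round complexity of reachability up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Given a digraph with ordered adjacency lists, the \emph{ordered depth-first search} (DFS) problem asks for the tree built by the textbook algorithm when it scans each list in the given order. Ordered breadth-first search (BFS) is defined in the same way. So are the topological orders produced by Kahn's algorithm \cite{Kah62} when it keeps its available vertices in a queue or a priority queue. All of these problems take nearly linear sequential time. They are what one must solve to replace a graph traversal by a parallel one without changing its output.

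Ordered search is a standard example of a computation that is hard to parallelize. Ordered DFS in general digraphs is $\mathsf P$-complete \cite{Rei85}. The acyclic case, ordered BFS, and lexicographic topological sorting are in $\mathsf{NC}$ \cite{Sho89,Gre92,dK95,dK01}, but the known algorithms do at least the work of a matrix product. For decades this was also the situation for single-source reachability, a phenomenon known as the transitive closure bottleneck \cite{KK90}. Reachability \cite{Fin18,JLS19} and shortest paths \cite{CF23,RHMGZ23} now have algorithms with nearly linear work and sublinear depth. Those results do not directly give ordered search. A DFS path can be long even when all distances are small, and the obvious encoding of lexicographic order by edge weights needs exponentially large weights.

We show that ordered search inherits the bounds of these simpler problems.

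\begin{theorem}[Parallel Ordered Search]\label{thm:parallel}
Each of the following can be computed with $\Ot(m)$ work and $n^{1/2+o(1)}$ depth with high probability in $n$:
\begin{enumerate}
\item the ordered DFS tree, with its preorder and postorder, of a directed acyclic graph (DAG) or a reducible flow graph;
\item the ordered BFS tree and visiting order of any digraph;
\item the queue-based and the lexicographically smallest topological orders of a DAG.
\end{enumerate}
\end{theorem}

\begin{theorem}[Streaming Ordered Search]\label{thm:stream}
Each problem in Theorem~\ref{thm:parallel} can be solved with $\Ot(n)$ space and $n^{1/3+o(1)}$ passes over a stream of the edges, with high probability in $n$.
\end{theorem}

Some restriction on the graph is needed for ordered DFS. Since reachability is in $\mathsf{NC}$, a reduction like ours for all digraphs would imply $\mathsf P\subseteq\mathsf{RNC}$. We do not address the separate problem of finding an arbitrary DFS tree in a general digraph.

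\paragraph{Paper Outline.} Section~\ref{sec:results} states the reductions behind these theorems and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the approach. We treat ordered DFS in Section~\ref{sec:dfs}, the smallest topological order in Section~\ref{sec:lex}, and the remaining searches in Section~\ref{sec:other}. Section~\ref{sec:models} gives the streaming and distributed algorithms.

\subsection{Our results}\label{sec:results}

We write $\Ot(\cdot)$ to suppress polylogarithmic factors in $n$, and w.h.p.\ for ``with high probability in $n$.'' A \emph{reachability call} solves single-source reachability on a graph with $O(n)$ vertices and $O(m)$ edges. A \emph{distance call} solves exact single-source shortest paths on such a graph, with positive integer weights of size $O(n)$. Each of the next three theorems holds w.h.p.\ and uses $\Ot(m)$ work and polylogarithmic depth outside the calls.

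\begin{theorem}[Ordered DFS]\label{thm:dfs}
The ordered DFS tree of a DAG, with its preorder and postorder, can be computed with $O(\log n)$ reachability calls on DAGs.
\end{theorem}

\begin{theorem}[Smallest Topological Order]\label{thm:lex}
The lexicographically smallest topological order of a DAG can be computed with $O(\log^2 n)$ reachability calls on DAGs.
\end{theorem}

\begin{theorem}[Further Searches]\label{thm:other}
Ordered BFS of a digraph, the queue-based topological order of a DAG, and ordered DFS of a reducible flow graph can each be computed with one distance call and $O(\log n)$ reachability calls.
\end{theorem}

Theorem~\ref{thm:parallel} follows from these and Fact~\ref{fact:parallel} below. Better algorithms for the calls carry over at once. For example, by \cite{HLMT26} all the problems can be solved with $\Ot(m+nt^{\omega-1})$ work and $(n/t)^{1/2}n^{o(1)}$ depth for any $t\in[n]$, where $\omega$ is the exponent of matrix multiplication.

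Theorems~\ref{thm:dfs} and~\ref{thm:lex} have converses. A DFS from $s$ visits exactly the vertices reachable from $s$. If $s$ has the largest label, then Kahn's algorithm with a priority queue outputs $s$ only when nothing else is available, so the vertices after $s$ are exactly its proper descendants. Thus both problems are equivalent to reachability in DAGs up to polylogarithmic factors. Ordered BFS likewise determines all unweighted distances from the root.

Finally, we consider the $\mathsf{CONGEST}$ model \cite{Pel00}. The network is the undirected graph underlying the input, and $D$ denotes its diameter.

\begin{theorem}[Distributed Ordered DFS]\label{thm:congest}
Suppose single-source reachability can be solved w.h.p.\ in $R$ rounds on networks with at most $3n$ vertices and diameter at most $2D+4$. Then in $\Ot(R+\sqrt n+D)$ rounds every vertex of a DAG can learn its parent in the ordered DFS tree w.h.p.
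\end{theorem}

By \cite{CF23} we may take $R=\Ot(\sqrt n+D+n^{2/5+o(1)}D^{2/5})$.

\subsection{Related Work}\label{sec:related}

The closest parallel result is that of de la Torre and Kruskal \cite{dK01}, improving on \cite{Gre92,dK95}. They solve lexicographic DFS on DAGs, lexicographic BFS on digraphs, and a lexicographic topological search in $O(\log^2 n)$ time, using as many processors as matrix multiplication. Shoudai \cite{Sho89} showed that the lexicographically first topological order problem is $\mathsf{NL}$-complete. At the other extreme, ordered DFS and BFS can be run with nearly linear work and $\Ot(n)$ depth \cite{Tra13}. Naumov, Vrielink, and Garland \cite{NVG17} compute the DFS tree of a DAG by level-by-level sweeps, whose number of steps grows with the longest path. Table~\ref{tab:comparison} compares these bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}\hline
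 & Work & Depth\\\hline\hline
Edge elimination \cite{Tra13} & $\Ot(m)$ & $\Ot(n)$\\\hline
de la Torre and Kruskal \cite{dK01} & $n^{\omega+o(1)}$ & $O(\log^2 n)$\\\hline
\textbf{This paper} & $\Ot(m)$ & $n^{1/2+o(1)}$\\\hline
\end{tabular}
\caption{Parallel algorithms for ordered DFS in DAGs and ordered BFS in digraphs.}
\label{tab:comparison}
\end{table}

If any DFS tree is acceptable, the problem is in $\mathsf{RNC}$ for all digraphs \cite{AAK90}. For undirected graphs, Ghaffari, Grunau, and Qu \cite{GGQ23} achieve $\Ot(m)$ work and $\Ot(\sqrt n)$ depth. Neither algorithm produces the ordered tree.

In the semi-streaming model, Ghosh and Janfaza \cite{GJ26} compute the ordered DFS forest of a DAG in $O(p+\sqrt n)$ passes, where $p$ is the number of passes needed for topological sorting. Hoppenworth, Li, Mahabadi, and Tarnawski \cite{HLMT26} lowered the pass complexity of reachability, shortest paths, and topological sorting to $n^{1/3+o(1)}$. The $\sqrt n$ term in \cite{GJ26} is unaffected by this, because it comes from a dynamic program over $\sqrt n$ blocks of a topological order. Our reduction removes that term.

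Recursing on the parts cut out by the ancestors or descendants of random pivots is an established technique. It has been used for strongly connected components and unordered topological sorting \cite{CFHP03,Sch08}, and for diameter reduction \cite{Fin18,JLS19}. The description of ordered DFS in a DAG by lexicographically smallest paths is also known; see, for example, \cite{dK95,NVG17,GJ26}. Our contribution is a pair of splitting lemmas (Lemmas~\ref{lem:split} and~\ref{lem:lexsplit}) that make the pivot recursion reproduce a prescribed sequential order.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and directed, and we assume $m\ge n$ by replacing $m$ with $m+n$ if necessary. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We write $G[U]$ for an induced subgraph, and $\Anc_U(S)$ and $\Des_U(S)$ for the vertices that reach $S$ and are reached from $S$ within $G[U]$. Both sets contain $S$. Adding a super-source, and reversing the edges if needed, computes either set with one reachability call.

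\paragraph{Ordered graphs:} Each edge $e$ has an $O(\log n)$-bit integer $\rank(e)$, and edges with the same tail have distinct ranks. A vertex scans its outgoing edges by increasing rank. The choice $\rank(u,v)=v$ gives the usual lexicographically first search. A search starts at a root $r$. We delete the vertices not reachable from $r$, using one call. A search with an ordered list of starting vertices is handled by adding a root with edges to them in that order.

\paragraph{Depth-first search:} The procedure $\Visit(u)$ marks $u$ and then \emph{processes} each outgoing edge in order. To process $(u,v)$ it does nothing if $v$ is marked, and otherwise it declares $(u,v)$ a \emph{tree edge} and runs $\Visit(v)$. A vertex is \emph{discovered} when its call begins, \emph{active} during the call, and \emph{finished} afterwards.

\paragraph{Queue-based searches:} Both start with a queue holding $r$, and repeatedly remove the front vertex and scan its edges. Ordered BFS appends a vertex $v\neq r$ when the \emph{first} edge into $v$ is scanned, and that edge joins the BFS tree. The queue-based topological order appends $v$ when the \emph{last} edge into $v$ is scanned. In this case $r$ is an added root with edges to the vertices of in-degree zero, in a given order.

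\paragraph{Smallest topological order:} Vertices have distinct labels $\lambda(v)\in[n]$. A vertex is \emph{available} if it has not been output and all its in-neighbors have been. Repeatedly outputting the available vertex of least label gives the lexicographically smallest topological order.

\paragraph{Reducible graphs:} An edge $(u,v)$ is a \emph{back edge} if every path from $r$ to $u$ contains $v$. A rooted digraph is \emph{reducible} if deleting its back edges leaves a DAG \cite{HU74}.

\paragraph{Tools:} We freely use sorting, prefix sums, pointer jumping, and Euler tours of trees, which take nearly linear work and polylogarithmic depth \cite{JaJ92}. The calls are answered by the following results.

\begin{fact}\label{fact:parallel}
Single-source reachability \cite{JLS19} and exact single-source shortest paths with polynomially bounded nonnegative integer weights \cite{CF23,RHMGZ23} can be solved in digraphs with $\Ot(m)$ work and $n^{1/2+o(1)}$ depth w.h.p.
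\end{fact}

\begin{fact}[\cite{HLMT26}]\label{fact:stream}
Both problems in Fact~\ref{fact:parallel} can be solved with $\Ot(n)$ space and $n^{1/3+o(1)}$ passes w.h.p.
\end{fact}

We also need two standard lemmas. The first is the depth bound of quicksort.

\begin{lemma}\label{lem:rounds}
A process maintains disjoint subsets of an $n$-element set. In each round, every nonempty set $U$ is replaced by subsets that fall into two groups of total sizes at most $j-1$ and $|U|-j$. Here $j$ is uniform in $\{1,\dots,|U|\}$ conditioned on the earlier rounds. Then all sets are empty after $O(\log n)$ rounds w.h.p.
\end{lemma}
\begin{proof}
For $u=|U|$ we have $\mathbb E[(j-1)^2+(u-j)^2]=(u-1)(2u-1)/3\le 2u^2/3$. Hence the expected sum of the squared sizes after $t$ rounds is at most $(2/3)^tn^2$. The claim follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:max}
Given a digraph and values $f(v)\in\{0,\dots,n\}$, all the values $f^*(v)=\max\{f(u):u\text{ reaches }v\}$ can be computed with $O(\log n)$ reachability calls on subgraphs.
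\end{lemma}
\begin{proof}
We find the bits of all the $f^*(v)$ together, starting with the most significant. Suppose a prefix $b(v)$ of the same length is known for every $v$. Keep the edges whose endpoints have equal prefixes, and call $u$ a source if $f(u)$ begins with $b(u)$ followed by $1$. We claim that the next bit of $f^*(v)$ is $1$ exactly when a source reaches $v$ along kept edges.

If a source $u$ does, then $b(u)=b(v)$ and $f^*(v)\ge f(u)$, so the bit is $1$. Conversely, suppose the bit is $1$, and take a path to $v$ from a vertex $u$ with $f(u)=f^*(v)$. Every $w$ on it satisfies $f(u)\le f^*(w)\le f^*(v)$, so $f^*$ is constant along the path. Thus the path is kept and $u$ is a source.
\end{proof}

\section{Overview of Approach}\label{sec:overview}

We run quicksort on the unknown order in which the sequential algorithm visits the vertices. Comparing even two vertices in this order is as hard as reachability. However, we show that a few reachability calls compare \emph{all} vertices with one pivot $x$. We also show that the two sides of the pivot form instances of the same problem on disjoint induced subgraphs. A single call can then serve every instance at a given level of the recursion, and there are $O(\log n)$ levels.

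For DFS in a DAG, no ancestor of $x$ can finish before $x$ is discovered. Once the ancestors of $x$ are known, the path that DFS takes to $x$ therefore obeys a local rule: always follow the first edge that leads to an ancestor of $x$. Pointer jumping finds this path however long it is. The vertices finished before $x$ is discovered are those reachable from the edges that the rule skipped, and a second call finds them. The rest of the graph affects each side only through an ordered list of edges by which the search enters it.

\paragraph{Smallest Topological Order:} Here the path is replaced by a chain of ancestors of $x$ with decreasing labels. Each vertex on the chain has the largest label among the ancestors of $x$ that lie beyond the previous one. A vertex comes after $x$ exactly when it descends from $x$ or from a vertex whose label is too large for its place relative to this chain. Lemma~\ref{lem:max} finds both the chain and these places.

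\paragraph{Queue-Based Searches:} Both searches visit the graph level by level, and one distance call gives the levels. The order within each level is read off an ordered DFS of the edges that join consecutive levels.

\section{Ordered Depth-First Search}\label{sec:dfs}

In this section $G$ is a DAG, and we prove Theorem~\ref{thm:dfs}. We describe the algorithm in Section~\ref{sec:dfsalg}, prove the splitting lemma in Section~\ref{sec:dfssplit}, and bound the cost in Section~\ref{sec:dfscost}.

\subsection{Algorithm Description}\label{sec:dfsalg}

A \emph{subproblem} is a pair $(U,\sigma)$. Here $U$ is a set of vertices, and $\sigma$ is a sequence of \emph{entry edges} with heads in $U$ and tails outside $U$. We require that every vertex of $U$ be reachable in $G[U]$ from the head of an entry edge.

The procedure $\Search(U,\sigma)$ starts with $U$ unmarked and processes the edges of $\sigma$ in order, running all calls to $\Visit$ in $G[U]$. It marks all of $U$. Let $T(U,\sigma)$ be its set of tree edges. The ordered DFS tree of $G$ is $T(V\setminus\{r\},\sigma)$, where $\sigma$ is the list of edges leaving $r$. Algorithm~\ref{alg:dfs} computes $T(U,\sigma)$.

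\begin{algorithm}[h]
\caption{$\textsc{OrderedDFS}(U,\sigma)$. Returns $T(U,\sigma)$.}\label{alg:dfs}
\begin{algorithmic}[1]
\If{$U=\emptyset$} \Return $\emptyset$ \EndIf
\State Choose $x\in U$ uniformly at random and let $A\gets\Anc_U(x)$. \label{ln:anc}
\State Let $e_0$ be the first edge of $\sigma$ with head in $A$, and let $p_0$ be its head.
\State While $p_i\ne x$, let $e_{i+1}=(p_i,p_{i+1})$ be the first edge out of $p_i$ with head in $A$. Let $p_\ell=x$. \label{ln:path}
\State Let $\sigma_0^-$ and $\sigma_0^+$ be the parts of $\sigma$ before and after $e_0$.
\State For $1\le i\le\ell$, let $\sigma_i^-$ and $\sigma_i^+$ list the edges out of $p_{i-1}$ in $G[U]$ before and after $e_i$.
\State Let $\sigma_{\ell+1}^+$ list all edges out of $x$ in $G[U]$.
\State $\sigma_L\gets\sigma_0^-\sigma_1^-\cdots\sigma_\ell^-$ and $L\gets\Des_U(\text{heads of }\sigma_L)$. \label{ln:left}
\State $R\gets U\setminus(L\cup\{p_0,\dots,p_\ell\})$.
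\State $\sigma_R\gets$ the subsequence of $\sigma_{\ell+1}^+\sigma_\ell^+\cdots\sigma_0^+$ with heads in $R$.
\State \Return $\{e_0,\dots,e_\ell\}\cup\textsc{OrderedDFS}(L,\sigma_L)\cup\textsc{OrderedDFS}(R,\sigma_R)$
\end{algorithmic}
\end{algorithm}

The edge $e_0$ exists because $x$ is reachable from the head of some entry edge. Every vertex of $A\setminus\{x\}$ has an edge into $A$ and $G$ is acyclic, so the walk in line~\ref{ln:path} is a path ending at $x$. Write $P=\{p_0,\dots,p_\ell\}$.

\subsection{The Path to the Pivot and the Splitting Lemma}\label{sec:dfssplit}

\begin{lemma}\label{lem:path}
When $\Search(U,\sigma)$ discovers $x$, the active vertices are $p_0,\dots,p_\ell$, and their tree edges are $e_0,\dots,e_\ell$.
\end{lemma}
\begin{proof}
We first observe that the head of an edge is finished once the edge has been processed. For an entry edge this holds because no vertex is active between entry edges. For an edge $(u,v)$ of $G[U]$, every active vertex reaches $u$ when the edge is scanned, so $v$ is not active by acyclicity. Hence $v$ is either finished already or is visited and finished while the edge is processed. It follows that all descendants in $G[U]$ of a finished vertex are finished.

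When $x$ is discovered it is not finished, so no vertex of $A$ is finished. Let $q_0,\dots,q_k=x$ be the active vertices, with tree edges $f_0,\dots,f_k$. They form a path to $x$, so they lie in $A$. The edges before $f_0$ in $\sigma$ have been processed, as have the edges before $f_{i+1}$ in the list of $q_i$. Their heads are finished and so lie outside $A$. Thus each $f_i$ is the first edge in its list with head in $A$, and $f_i=e_i$ by induction on $i$.
\end{proof}

\begin{lemma}[Splitting lemma]\label{lem:split}
The pairs $(L,\sigma_L)$ and $(R,\sigma_R)$ are subproblems, and
\[
T(U,\sigma)=\{e_0,\dots,e_\ell\}\cup T(L,\sigma_L)\cup T(R,\sigma_R).
\]
Moreover, $\Search(U,\sigma)$ discovers all of $L$ before $x$ and all of $R$ after $x$.
\end{lemma}
\begin{proof}
The heads of $\sigma_L$ lie outside $A$, so $L\cap A=\emptyset$ and in particular $L\cap P=\emptyset$. The tails of $\sigma_L$ and $\sigma_R$ lie in $P$ or outside $U$, and hence outside $L\cup R$. No edge of $G[U]$ leaves $L$, so $(L,\sigma_L)$ is a subproblem.

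By Lemma~\ref{lem:path}, up to the discovery of $x$ the search processes $\sigma_0^-$, descends along $e_0$, processes $\sigma_1^-$, descends along $e_1$, and so on through $e_\ell$. While processing an edge of $\sigma_L$ it examines only vertices of $L$, so the marks on $P$ play no role. Apart from the descents, this part of the run is exactly $\Search(L,\sigma_L)$. Therefore the marked set is $L\cup P$ when $x$ is discovered.

The search then processes $\sigma_{\ell+1}^+,\sigma_\ell^+,\dots,\sigma_0^+$ as it returns along the path. From now on an edge with head in $L\cup P$ has no effect, whether it lies in one of these lists or is scanned in a nested call. So the rest of the run is exactly $\Search(R,\sigma_R)$. It marks all of $R$ because the full run marks all of $U$. This also shows that $(R,\sigma_R)$ is a subproblem.
\end{proof}

\subsection{Recursion and Work Bound}\label{sec:dfscost}

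\begin{proof}[Proof of Theorem~\ref{thm:dfs}]
Algorithm~\ref{alg:dfs} is correct by Lemma~\ref{lem:split} and induction on $|U|$. Let $j$ be the position of $x$ in the order in which $\Search(U,\sigma)$ discovers vertices. That order is fixed by the subproblem, so $j$ is uniform. Lemma~\ref{lem:split} gives $|L|\le j-1$ and $|R|\le|U|-j$. By Lemma~\ref{lem:rounds}, the recursion has $O(\log n)$ levels w.h.p.

We execute all subproblems of one level together. Their vertex sets are disjoint. Let $H$ be the subgraph of edges with both endpoints in the same subproblem. One call on the reverse of $H$, from all the pivots, performs line~\ref{ln:anc} in every subproblem. One call on $H$ performs line~\ref{ln:left}.

For line~\ref{ln:path}, every vertex of $A\setminus\{x\}$ selects its first edge into $A$. The selected edges form a tree directed toward $x$. Pointer jumping finds the path from $p_0$ to $x$ and the index of each vertex on it. The new entry lists are then built by sorting. An edge can belong only to the entry list of the subproblem containing its head, so these lists have total length at most $m$. Thus a level costs two calls, $\Ot(m)$ further work, and polylogarithmic further depth.

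DFS visits the children of each vertex in order of rank. An Euler tour of the resulting tree therefore gives the preorder and postorder.
\end{proof}

\section{The Lexicographically Smallest Topological Order}\label{sec:lex}

We now prove Theorem~\ref{thm:lex}. A subproblem is a set $U$ that occupies consecutive positions of the desired order. The order on $U$ is then the smallest topological order of $G[U]$. Indeed, while these positions are filled, every in-neighbor of $U$ outside $U$ has already been output. A vertex of $U$ is thus available in $G$ exactly when it is available in $G[U]$. The vertex chosen in $G$ lies in $U$, so it is also the least available vertex of $G[U]$.

\subsection{Algorithm Description}

\begin{algorithm}[h]
\caption{$\textsc{LexOrder}(U)$. Returns the smallest topological order of $G[U]$.}\label{alg:lex}
\begin{algorithmic}[1]
\If{$U=\emptyset$} \Return the empty sequence \EndIf
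\State Choose $x\in U$ uniformly at random and let $A\gets\Anc_U(x)$.
\State Let $z_1$ have the largest label in $A$.
\State While $z_i\ne x$, let $z_{i+1}$ have the largest label in $(A\cap\Des_U(z_i))\setminus\{z_i\}$. Let $z_\ell=x$. \label{ln:chain}
\State For $v\in U$, let $\idx(v)$ be the largest $i$ with $v\in\Des_U(z_i)$, or $0$ if there is none. \label{ln:idx}
\State $B\gets\{v\in U\setminus\{z_1,\dots,z_\ell\}:\idx(v)<\ell\text{ and }\lambda(v)>\lambda(z_{\idx(v)+1})\}$.
\State $L\gets U\setminus\Des_U(B\cup\{x\})$ and $R\gets U\setminus(L\cup\{x\})$.
\State \Return the concatenation of $\textsc{LexOrder}(L)$, $x$, and $\textsc{LexOrder}(R)$
\end{algorithmic}
\end{algorithm}

We call $z_1,\dots,z_\ell$ the \emph{chain}. Each $z_{i+1}$ is a proper descendant of $z_i$, so the chain ends at $x$ and $\idx(z_i)=i$. The sets maximized over are nested and each omits the previous maximizer. Hence $\lambda(z_1)>\dots>\lambda(z_\ell)$.

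\subsection{Analysis}

\begin{lemma}[Splitting lemma]\label{lem:lexsplit}
In the smallest topological order of $G[U]$, the vertices before $x$ are exactly those of $L$.
\end{lemma}
\begin{proof}
All ancestors and descendants in this proof are taken in $G[U]$. The set $L$ is closed under taking ancestors, and $\idx(v)<\ell$ for all $v\in L$. A vertex $v\in A$ off the chain has $\idx(v)<\ell$ and was a candidate for $z_{\idx(v)+1}$, so $v\notin B$. Thus $A\cap B=\emptyset$, which gives $A\setminus\{x\}\subseteq L$. Since $L\cap B=\emptyset$, we also have
\begin{equation}\label{eq:small}
\lambda(u)<\lambda(z_{\idx(u)+1})\qquad\text{for every }u\in L\text{ off the chain}.
\end{equation}

We claim that for each $1\le j\le\ell$,
\begin{equation}\label{eq:early}
\text{every }v\in L\text{ with }\idx(v)<j\text{ is output before }z_j.
\end{equation}
We use induction on $j$. Suppose such a $v$ remains at the step that outputs $z_j$. Some ancestor $u$ of $v$, possibly $v$ itself, is available at this step. Then $u\in L$ and $\idx(u)\le\idx(v)<j$. The vertices $z_1,\dots,z_{j-1}$ have been output, so $u$ is off the chain. If $j>1$, the induction hypothesis rules out $\idx(u)<j-1$. So $\idx(u)=j-1$ in all cases, and \eqref{eq:small} gives $\lambda(u)<\lambda(z_j)$. This contradicts the choice of $z_j$ and proves \eqref{eq:early}. The case $j=\ell$ shows that all of $L$ precedes $x$.

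Next, suppose some $v\in B$ is output before $x$. Let $j<\ell$ be the number of chain vertices output before $v$. They are $z_1,\dots,z_j$, and $j\ge\idx(v)$. At the step that outputs $v$, some ancestor $u$ of $z_{j+1}$ is available. We claim that $\lambda(u)\le\lambda(z_{j+1})$.

This is clear if $u=z_{j+1}$. Otherwise $u\in A\setminus\{x\}\subseteq L$, and $\idx(u)\le j$ by acyclicity. Since $z_1,\dots,z_j$ have been output, $u$ is off the chain. If $j>0$, then \eqref{eq:early} rules out $\idx(u)<j$. So $\idx(u)=j$, and the claim follows from \eqref{eq:small}. Therefore
\[
\lambda(u)\le\lambda(z_{j+1})\le\lambda(z_{\idx(v)+1})<\lambda(v),
\]
contradicting the choice of $v$. Hence all of $B$ follows $x$. Every vertex of $R$ is a descendant of $x$ or of $B$, so it follows $x$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
By Lemma~\ref{lem:lexsplit}, $L$ and $R$ are the intervals of the order on the two sides of $x$. Hence Algorithm~\ref{alg:lex} is correct, and by Lemma~\ref{lem:rounds} it has $O(\log n)$ levels w.h.p. We again run each level on the disjoint union of its subproblems.

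Computing $A$ and $L$ takes two calls. For line~\ref{ln:chain}, note that a path in $G[U]$ ending in $A$ stays in $A$. Applying Lemma~\ref{lem:max} to the reverse of $G[A]$ with $f=\lambda$ thus gives each $y\in A$ its descendant of largest label in $A$. Taking the maximum over the out-neighbors of $y$ in $A$ gives its \emph{proper} descendant of largest label in $A$. This defines one pointer out of each $y\ne x$, and pointer jumping from $z_1$ finds and numbers the chain. Line~\ref{ln:idx} is Lemma~\ref{lem:max} on $G[U]$, with $f(z_i)=i$ and $f=0$ elsewhere.

Each subproblem records its first position in the order, so $|L|$ determines the position of $x$. A level therefore takes $O(\log n)$ calls, $\Ot(m)$ further work, and polylogarithmic further depth.
\end{proof}

\section{Queue-Based Searches and Reducible Graphs}\label{sec:other}

Call a DAG \emph{layered} if every vertex is reachable from $r$ and there are levels with $\lev(r)=0$ and $\lev(v)=\lev(u)+1$ for every edge $(u,v)$. The \emph{first-edge rule} orders its levels one after another. Given the order on level $i$, sort the edges leaving that level by tail and then by rank. Each vertex of level $i+1$ selects the first edge into it, and level $i+1$ is ordered by these selected edges.

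\begin{lemma}\label{lem:layered}
In a layered DAG, the first-edge rule selects the edges of the ordered DFS tree and orders each level by DFS preorder.
\end{lemma}
\begin{proof}
Compare paths from $r$ lexicographically by their sequences of ranks, and let $\pi(v)$ be the least path to $v$. This path always takes the first edge leading to an ancestor of $v$. By Lemma~\ref{lem:path} it is the tree path to $v$. Hence the preorder on a level is the order of the paths $\pi(v)$.

All paths to level $i$ have $i$ edges. So for $v$ on level $i+1$, the path $\pi(v)$ is the least of the paths $\pi(u)e$ over edges $e=(u,v)$. Two paths $\pi(u)e$ and $\pi(u')e'$ to level $i+1$ compare as $\pi(u)$ and $\pi(u')$ do if $u\ne u'$, and by rank if $u=u'$. This is the first-edge rule, and the lemma follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
\emph{Ordered BFS.} A distance call gives $\lev(v)$, the distance from $r$ to $v$. The edges $(u,v)$ with $\lev(v)=\lev(u)+1$ form a layered DAG $H$. BFS removes vertices from the queue by increasing level, and for $v\neq r$ the first scanned edge into $v$ lies in $H$. So BFS follows the first-edge rule on $H$. By Lemma~\ref{lem:layered}, it suffices to apply Theorem~\ref{thm:dfs} to $H$ and sort the vertices by level and then by preorder.

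\emph{Queue-based topological order.} Set $\lev(r)=0$, and set $\lev(v)=\lev(u)+1$ if $v$ is appended while $u$ is scanned. As in BFS, vertices leave the queue by increasing level. Since $u$ is the last in-neighbor of $v$ to leave, it has the largest level among them. Thus $\lev(v)$ is the number of edges on a longest path from $r$ to $v$.

To compute the levels, apply Theorem~\ref{thm:dfs} and let $\pos$ number the vertices in reverse postorder, with $\pos(r)=0$. This is a topological order. Give $(u,v)$ the positive weight $2(\pos(v)-\pos(u))-1$. A path from $r$ to $v$ with $k$ edges has weight $2\pos(v)-k$, so one distance call gives all the levels.

Define $H$ from these levels as before. The queue follows the first-edge rule on $H$, except that each vertex selects the \emph{last} edge into it. Reverse the order of every adjacency list. By induction on the level, the first-edge rule now selects the same edges as the queue and orders each level in the opposite way. So Lemma~\ref{lem:layered} and Theorem~\ref{thm:dfs} give the desired order.

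\emph{Reducible graphs.} Use a distance call to obtain a shortest-path tree $S$ from $r$. We claim that $(u,v)$ is a back edge exactly when $v$ is an ancestor of $u$ in $S$. If it is a back edge, then $v$ lies on the tree path to $u$ by definition. In particular $S$ contains no back edge. Conversely, if $v$ is an ancestor of $u$, then $(u,v)$ closes a cycle with edges of $S$. In a reducible graph this cycle contains a back edge, which must be $(u,v)$.

An Euler tour of $S$ therefore identifies all back edges. When DFS scans a back edge $(u,v)$, the active vertices form a path from $r$ to $u$, so $v$ is already marked. Deleting the back edges thus leaves the search unchanged, and Theorem~\ref{thm:dfs} applies to the remaining DAG.
\end{proof}

\section{Streaming and Distributed Algorithms}\label{sec:models}

Only the first entry edge into each vertex affects $T(U,\sigma)$, since later ones find their heads marked. In this section we discard the later ones whenever a subproblem is formed. Each vertex then has at most one entry edge.

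\subsection{The Semi-Streaming Model}

The edges arrive with their ranks, in arbitrary order.

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
For each vertex we store $O(1)$ numbers, such as its subproblem, its entry edge and that edge's position in $\sigma$, and its tree edge once known. Edges out of an added root or super-source are also kept in memory. In every call made by our algorithms, the presence and weight of an edge are determined by the stored data of its endpoints. So we can run the algorithm of Fact~\ref{fact:stream} on a filtered, and possibly reversed, copy of the stream.

It remains to implement the steps between calls. In Algorithm~\ref{alg:dfs}, one pass finds the first edge from each vertex into $A$. The paths $P$ are then computed in memory. For an edge with tail on $P$, its rank and the index of its tail determine which list it belongs to and where. So one pass finds the first edge of $\sigma_L$ into each vertex, and after the second call one pass does the same for $\sigma_R$. In Algorithm~\ref{alg:lex}, one pass takes the maxima over out-neighbors, and all other steps use only stored data. In Section~\ref{sec:other}, one pass finds the vertices of in-degree zero or the tree $S$.

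In total we make $O(\log^2 n)$ calls and $O(\log n)$ other passes, in $\Ot(n)$ space.
\end{proof}

In particular, any $p$-pass semi-streaming algorithm that solves reachability in DAGs w.h.p.\ gives an $O(p\log n)$-pass algorithm for ordered DFS in DAGs.

\subsection{The $\mathsf{CONGEST}$ Model}

In each round a vertex may send $O(\log n)$ bits to each neighbor, regardless of edge directions. The network is connected, the root $r$ is one of its vertices, and each vertex knows the ranks of its outgoing edges. We use two standard facts. First, a BFS tree of the network can be built in $O(D)$ rounds, and $k$ messages can be broadcast in $O(k+D)$ rounds \cite{Pel00}. Second, in $\Ot(\sqrt n+D)$ rounds w.h.p., the vertices can identify the connected components of any subgraph and learn the minimum of given $O(\log n)$-bit values in their component \cite{Thu97,GH16}.

\begin{proof}[Proof of Theorem~\ref{thm:congest}]
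We implement one level of Algorithm~\ref{alg:dfs} in $\Ot(R+\sqrt n+D)$ rounds.

\emph{Calls.} To find the vertices reachable from a set $X$ in a subgraph $H$, each vertex $v$ simulates two extra vertices $v'$ and $v''$. Join the vertices $v'$ by a copy of the network's BFS tree, directed away from its root. Add edges $(v',v'')$ and $(v,v'')$ for every $v$, and an edge $(v',v)$ for every $v\in X$. Together with $H$, this gives a digraph with $3n$ vertices and undirected diameter at most $2D+4$, which the network simulates with constant overhead. The root of the copied tree reaches an original vertex exactly when $X$ reaches it in $H$. So a call takes $O(R)$ rounds.

\emph{Pivots.} Split each subproblem into the weakly connected components of $G[U]$, each keeping its own entry edges in order. The searches in different components do not interact, so this does not change the tree edges. It only subdivides the sets in Lemma~\ref{lem:rounds}. Each vertex draws a random $\Theta(\log n)$-bit number, and the minimum in each component is its pivot. W.h.p.\ there are no ties, and in that case the pivots are uniform.

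\emph{Entry lists.} The head of each entry edge stores a bit string as its \emph{key}, and $\sigma$ is ordered lexicographically by key. Initially the keys are the ranks. Then $e_0$ is found by taking a minimum in the component. New keys are assigned as follows, where $\kappa$ is the old key and numbers have a fixed width:
\[
\begin{array}{lll}
\text{in }\sigma_L: & (0,\kappa)\ \text{ for }e\in\sigma_0^-, & (1,i,\rank(e))\ \text{ for }e\in\sigma_i^-,\ i\ge1;\\[2pt]
\text{in }\sigma_R: & (1,\kappa)\ \text{ for }e\in\sigma_0^+, & (0,n+1-i,\rank(e))\ \text{ for }e\in\sigma_i^+,\ i\ge1.
\end{array}
\]
These keys give the required orders. A key starts with $O(\log n)$ bits and gains one bit per level, so it always has $O(\log n)$ bits. Once the vertices of $P$ know their indices, they send the new keys to their out-neighbors in $O(1)$ rounds.

\emph{Paths.} Every vertex of $A\setminus\{x\}$ selects its first edge into $A$. One more call, from the vertices $p_0$ along the selected edges, identifies the paths $P$. To number them, sample every $p_0$, and sample each other path vertex with probability $n^{-1/2}$. W.h.p.\ every stretch of a path without a sample has length $\Ot(\sqrt n)$, and there are $\Ot(\sqrt n)$ samples other than the vertices $p_0$.

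Each sample sends a counter along its path to the next sample. Each sample other than $p_0$ then broadcasts the identity of the previous sample and the distance from it. This determines the index of every sample, and a second sweep of counters numbers the remaining vertices. The paths are disjoint, so all of this takes $\Ot(\sqrt n+D)$ rounds.

Each $p_i$ now knows its tree edge $e_i$. After $O(\log n)$ levels, every vertex reachable from $r$ knows its parent w.h.p.
\end{proof}

\end{document}
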